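\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\bp}{\noindent\textit{Proof:} }
\newcommand{\ep}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\Area}{Area}

\newcounter{algo}
\newenvironment{algo}[1]
 {\par\bigskip\refstepcounter{algo}\hrule\nobreak\smallskip
  \noindent\textbf{Algorithm \thealgo}\quad #1\par\nobreak\smallskip
  \hrule\nobreak\begin{description}}
 {\end{description}\hrule\bigskip}

\begin{document}

\title{The Dehn function of Stallings' group, by merge sort}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof that Stallings' group has quadratic Dehn
function, using only an identity in a free group and the shuffling of letters
in a direct product of two free groups.
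\end{abstract}

\section{Introduction}\label{sec:intro}

Finite generation and finite presentability begin the sequence of finiteness
conditions $\mathcal F_1,\mathcal F_2,\mathcal F_3,\ldots$, in which
$\mathcal F_n$ asks for a classifying space with finitely many cells of
dimension at most $n$. The first group known to separate $\mathcal F_2$ from
$\mathcal F_3$ is due to Stallings \cite{Stallings}. As Bieri \cite{Bieri}
observed, this group $S$ is the kernel of the map
$F_2\times F_2\times F_2\to\Z$ that takes each of the six basis elements to
$1$. Varying the number of factors yields the \emph{Bieri--Stallings} groups.

The Dehn function of $S$ was determined in stages. Gersten \cite{Gersten} gave
a quintic upper bound, and Baumslag, Bridson, Miller \& Short \cite{BBMS} a
cubic one. Bridson \cite{Bridson} proposed a quadratic bound, but his argument
had a gap (see \cite{DERY}), and the first proof is that of Dison, Elder,
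Riley \& Young \cite{DERY}. Carter \& Forester \cite{CF} then found a shorter,
geometric proof that covers all finitely presented Bieri--Stallings groups.
Their method was made algebraic and generalised by Kropholler \& Llosa
Isenrich \cite{KLI}; see also \cite{BGM}. The result is now also a case of the
classification of Dehn functions of Bestvina--Brady groups by Chang,
Garc\'ia-Mej\'ia \& Migliorini \cite{CGM}. Our aim is a simpler proof of the
original theorem.

\begin{thm}[\cite{DERY}]\label{main}
Stallings' group has quadratic Dehn function.
\end{thm}

We take $S$ to be given by the presentation used in \cite{BBMS,DERY,Gersten},
\begin{equation}\label{pres}
\langle\; a,b,c,d,s \;\mid\; [a,c],\ [a,d],\ [b,c],\ [b,d],\
s^a=s^b=s^c=s^d \;\rangle .
\end{equation}
Here $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$, and the chain of equalities
stands for six relators $s^x(s^y)^{-1}$, one for each pair from $\{a,b,c,d\}$.
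What we show is that the Dehn function $\delta$ of \eqref{pres} satisfies
\begin{equation}\label{bounds}
\lfloor n/4\rfloor^2\ \le\ \delta(n)\ \le\ 113\,n^2 \qquad\text{for all } n.
\end{equation}
(The upper bound in \cite{DERY} has leading term $17643n^2/2$.) The growth
type of the Dehn function does not depend on the finite presentation, so
\eqref{bounds} gives the theorem.

Here is the idea. Three substitutions respect the relators: $b\mapsto a$,
$d\mapsto c$, and deletion of $s$. Given a word $w$, apply all three to get
$w_0$, and all but the $i$-th to get $w_i$. The word
$$N(w)\ =\ w_1\,w_0^{-1}\,w_2\,w_0^{-1}\,w_3$$
is \emph{sorted}: its $b$'s precede its $d$'s, which precede its $s$'s. In the
free group, $N(u)N(v)$ differs from $N(uv)$ by three exchanges of adjacent
subwords. Each exchange involves only two of $b,d,s$, so it takes place in a
copy of $F_2\times F_2$ and has quadratic cost. Hence we can convert $w$ to
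$N(w)$ at quadratic cost by sorting its two halves and merging the results. If
$w$ represents $1$, so do the five factors of $N(w)$, and these too can be
removed within copies of $F_2\times F_2$.

Several ingredients are borrowed. Cutting a loop into pieces whose costs form
a geometric series is Gromov's device \cite[5.A$''_3$]{Gromov}, and versions
of it drive both \cite{DERY} and \cite{CF}. Shuffling in $F_2\times F_2$ is
the basic subroutine of \cite{DERY}, and three families of such products are
exploited in \cite{CF,KLI}. Gathering terms by boundedly many commutators of
quadratic area is how Cornulier \& Tessera \cite[\S5]{CT} treat certain
metabelian groups $(\bigoplus V_i)\rtimes\Z^d$. Our $N(w)$ plays the part of
their efficient words, and our lower bound comes, like theirs, from a
retraction onto a free abelian group.

The simplification is to define $N$ by substituting letters in a word, rather
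than by choosing paths or representatives for group elements. Lengths are then
controlled automatically, and a single letter is already sorted. The level
set, the seven-region triangle with its length estimates, the three-colouring
and the bigon lemma of \cite{CF} all give way to Lemma~\ref{lem:identity}. Nor
do we need Britton's Lemma or the balanced words, alternating forms and dyadic
covers of \cite{DERY}.

Section~\ref{sec:prelim} fixes terminology and Section~\ref{sec:sorted}
records the properties of $N$. Two subroutines are given in
Section~\ref{sec:sub} and combined in Section~\ref{sec:main}. The bounds
\eqref{bounds} are derived in Section~\ref{sec:cost}.

\section{Preliminaries}\label{sec:prelim}

All words are on $\{a,b,c,d,s\}^{\pm1}$. The length of $w$ is $\ell(w)$ and
the empty word is $\e$. We write $u=_Fv$ when $u$ and $v$ are equal in the
free group $F=F(a,b,c,d,s)$. A word \emph{omits} a generator $x$ if it
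contains neither $x$ nor $x^{-1}$.

\begin{defn}[Area, cost, Dehn function]
Let $\Area(w)$ be the least $m$ such that $w$ equals in $F$ a product of $m$
conjugates of relators of \eqref{pres} and their inverses, or $\infty$ if
there is no such $m$. The \emph{cost} of converting $u$ to $v$ is
$\Area(uv^{-1})$. The \emph{Dehn function} $\delta(n)$ is the largest area of
a word of length at most $n$ that represents $1$ in $S$.
\end{defn}

A succession of conversions costs at most the sum of their costs, and a
conversion costs the same when it is made inside a longer word. Free
equalities cost nothing. Exchanging adjacent subwords $x^{\pm1}$ and
$y^{\pm1}$ costs $\Area([x,y])$, whatever the signs.

\begin{defn}[Projections]
Homomorphisms $p_1,p_2,p_3$ from $S$ to free groups of rank two are defined on
the generators by
$$\begin{array}{l|ccccc}
 & a&b&c&d&s\\ \hline
p_1:S\to F(a,b) & a&b&1&1&1\\
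p_2:S\to F(c,d) & 1&1&c&d&1\\
p_3:S\to F(t,s) & t&t&t&t&s
\end{array}$$
\end{defn}

\noindent These are well defined because each row sends every relator of
\eqref{pres} to $1$.

\section{Sorted form}\label{sec:sorted}

\begin{defn}[Sorted form]
Consider the substitutions
$$\sigma_1: b^{\pm1}\mapsto a^{\pm1},\qquad
  \sigma_2: d^{\pm1}\mapsto c^{\pm1},\qquad
  \sigma_3: s^{\pm1}\mapsto \e,$$
each of which fixes all other letters. They commute with one another. For a
word $w$, put
$$w_0=\sigma_1\sigma_2\sigma_3(w),\quad w_1=\sigma_2\sigma_3(w),\quad
  w_2=\sigma_1\sigma_3(w),\quad w_3=\sigma_1\sigma_2(w).$$
The \emph{sorted form} of $w$ is $N(w)=w_1\,w_0^{-1}\,w_2\,w_0^{-1}\,w_3$.
\end{defn}

\noindent For instance, $w=bsd^{-1}$ has $w_0=ac^{-1}$, $w_1=bc^{-1}$,
$w_2=ad^{-1}$ and $w_3=asc^{-1}$. In general $\ell(w_i)\le\ell(w)$ and
$(uv)_i=u_iv_i$.

\begin{lem}\label{lem:subst}
Let $w$ be a word.
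\begin{itemize}
\item[\textup{(i)}] If $w$ represents $1$ in $S$, then so do
$w_0,w_1,w_2,w_3$.
\item[\textup{(ii)}] If $i,k\in\{1,2,3\}$ are distinct, then
$p_k(w_i)=p_k(w_0)$.
\end{itemize}
\end{lem}

\bp Each $\sigma_i$ takes each relator to a relator or to a freely trivial
word, which gives (i). The table defining the projections shows that
$p_k\sigma_i=p_k$ when $k\ne i$. Since $w_0=\sigma_i(w_i)$, this gives (ii).
\ep

\begin{lem}\label{lem:identity}
If $\ell(w)\le1$, then $N(w)=_Fw$. For any words $u$ and $v$, setting
$x_i=u_0^{-1}u_i$ and $y_i=v_iv_0^{-1}$, we have
\begin{align}
N(u)\,N(v)\ &=_F\ u_0\;x_1\,x_2\,x_3\,y_1\,y_2\,y_3\;v_0, \label{before}\\
N(uv)\ &=_F\ u_0\;x_1\,y_1\,x_2\,y_2\,x_3\,y_3\;v_0. \label{after}
\end{align}
\end{lem}

\bp A letter is altered by at most one of the substitutions. So if
$\ell(w)\le1$, then one of $w_1,w_2,w_3$ is $w$ and the other two are $w_0$,
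and these two cancel against the copies of $w_0^{-1}$ in $N(w)$.

Next, $N(u)=_Fu_0x_1x_2x_3$ and $N(v)=_Fy_1y_2y_3v_0$, whence \eqref{before}.
Finally,
$$N(uv)\ =\ u_1\,(v_1v_0^{-1})\,(u_0^{-1}u_2)\,(v_2v_0^{-1})\,
(u_0^{-1}u_3)\,v_3,$$
which is \eqref{after} because $u_1=_Fu_0x_1$ and $v_3=_Fy_3v_0$. \ep

\section{Subroutines}\label{sec:sub}

Relators are applied only in the first subroutine. It expresses the fact that
if any one of $b,d,s$ is left out, the other four generators generate a copy
of $F_2\times F_2$.

\begin{algo}{Shuffling away a word that omits a generator}\label{alg:shuffle}
\item[Input:] A word $w$ that omits one of $b,d,s$ and has
$p_1(w)=p_2(w)=p_3(w)=1$.
\item[Goal:] Convert $w$ to $\e$.
\item[Method:] Select a row of the following table that applies to $w$.
$$\begin{array}{c|c|c|c|c}
w\text{ omits} & \text{left blocks} & \text{right blocks} & p_L & p_R\\ \hline
s & a,\ b & c,\ d & p_1 & p_2\\
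b & a,\ s & ca^{-1},\ da^{-1} & p_3 & p_2\\
d & c,\ s & ac^{-1},\ bc^{-1} & p_3 & p_1
\end{array}$$
Write $w$ as a product of blocks and their inverses, using $c=_F(ca^{-1})a$
and $d=_F(da^{-1})a$ in the second row, and $a=_F(ac^{-1})c$ and
$b=_F(bc^{-1})c$ in the third. Move the left blocks to the front, past the
right blocks, to reach $\lambda\mu$, where $\lambda$ is a word in the left
blocks and $\mu$ is a word in the right blocks. Freely reduce.
\end{algo}

\begin{lem}\label{lem:shuffle}
Algorithm~\textup{\ref{alg:shuffle}} reaches $\e$, at cost at most
$\ell(w)^2$.
\end{lem}

\bp Each letter of $w$ contributes at most one left block and at most one
right block, so there are at most $\ell(w)^2$ exchanges. Each costs $1$,
because the commutator of a left block and a right block is conjugate in $F$
to a relator or its inverse. This is immediate in the first row. In the
second, for $z\in\{c,d\}$,
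$$[a,za^{-1}]\ =_F\ a\,[a,z]\,a^{-1}\qquad\text{and}\qquad
  [s,za^{-1}]\ =_F\ a\,(s^a)^{-1}s^z\,a^{-1}.$$
The third row is the second with $(a,b)$ and $(c,d)$ interchanged.

In every row, $p_L$ kills the right blocks and sends the two left blocks to a
free basis. As $\lambda\mu=w$ in $S$, we have $p_L(\lambda)=p_L(w)=1$, and so
$\lambda$ is freely trivial. In the same way, $p_R$ shows that $\mu$ is freely
trivial. \ep

\begin{algo}{Merging two sorted forms}\label{alg:merge}
\item[Input:] Words $u$ and $v$.
\item[Goal:] Convert $N(u)N(v)$ to $N(uv)$.
\item[Method:] Pass from \eqref{before} to \eqref{after} by moving $y_1$ to
the left past $x_3$ and $x_2$, and then $y_2$ past $x_3$.
\end{algo}

\begin{lem}\label{lem:merge}
Algorithm~\textup{\ref{alg:merge}} costs at most $48\,\ell(uv)^2$.
\end{lem}

\bp Each of the three exchanges costs $\Area([x_i,y_j])$ for some $i\ne j$. Of
the generators $b,d,s$, only the $i$-th can occur in $x_i$ and only the $j$-th
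in $y_j$, so $[x_i,y_j]$ omits the remaining one. By
Lemma~\ref{lem:subst}(ii), $p_k$ kills $x_i$ if $k\neq i$ and kills $y_j$ if
$k\neq j$. So all three projections kill $[x_i,y_j]$, and
Lemma~\ref{lem:shuffle} applies to it. Since $\ell(x_i)\le2\ell(u)$ and
$\ell(y_j)\le2\ell(v)$, its length is at most $4\ell(uv)$, and so its area is
at most $16\,\ell(uv)^2$. \ep

\section{The main algorithm}\label{sec:main}

\begin{algo}{Sort, then cancel}\label{alg:main}
\item[Input:] A word $w$ that represents $1$ in $S$.
\item[Goal:] Convert $w$ to $\e$.
\item[Method:] First \emph{sort} $w$, that is, convert it to $N(w)$. This is
done by the following recursion, which applies to any word $w$, whether or not
it represents $1$. Let $n=\ell(w)$. If $n\le1$, then $w=_FN(w)$ already.
Otherwise write $w=uv$ with $\ell(u)=\lfloor n/2\rfloor$, sort $u$ and $v$,
and merge the results by Algorithm~\ref{alg:merge}.

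Then remove the five factors $w_1$, $w_0^{-1}$, $w_2$, $w_0^{-1}$, $w_3$ of
$N(w)$ one at a time by Algorithm~\ref{alg:shuffle}.
\end{algo}

\section{Cost analysis}\label{sec:cost}

We claim that sorting any word of length $n$ costs at most $108n^2$. For
$n\le1$ it costs nothing, by Lemma~\ref{lem:identity}. For $n\ge2$, the
lengths of the halves $u$ and $v$ lie between $n/3$ and $2n/3$ and add up to
$n$, so $\ell(u)^2+\ell(v)^2\le5n^2/9$. By induction and
Lemma~\ref{lem:merge}, the cost is at most
$$108\cdot\tfrac59\,n^2+48n^2\ =\ 108n^2.$$

Suppose now that $w$ has length $n$ and represents $1$. Each of the five
factors of $N(w)$ has length at most $n$ and omits one of $b,d,s$. Each also
represents $1$, by Lemma~\ref{lem:subst}(i), and so is killed by the
projections. By Lemma~\ref{lem:shuffle}, removing all five costs at most
$5n^2$. Thus $\Area(w)\le113n^2$, which is the upper bound in \eqref{bounds}.

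For the lower bound, the map $w\mapsto w_0$ fixes $[a^k,c^k]$ and takes each
relator to $[a,c]$ or to a freely trivial word. So if $[a^k,c^k]$ has area
$m$, then in $F(a,c)$ it is a product of at most $m$ conjugates of
$[a,c]^{\pm1}$. Read as a loop in the square lattice, each such conjugate
encloses signed area $\pm1$, whereas $[a^k,c^k]$ encloses signed area $k^2$.
Signed area is additive and unchanged by free reduction, so $m\ge k^2$. Hence
$\delta(4k)\ge k^2$. This completes the proof of \eqref{bounds} and of
Theorem~\ref{main}. \ep

\end{document}
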